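\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=21.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{oss}[pro]{Remark}
\newtheorem{de}[pro]{Definition}

\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\hypu}{\widetilde{\mathbb{H}}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\dis}{\mathbb{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pd}{\partial}
\newcommand{\pff}{\mathrm{I}}
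\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[CMC hypersurfaces in $\hyp^{n,1}$: a short proof]{A short proof of the classification of entire CMC hypersurfaces in Anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trebeschi proved that each admissible sphere at infinity of Anti-de Sitter space spans exactly one properly embedded spacelike hypersurface of given constant mean curvature. We give a short proof, which applies the maximum principle to one explicit function and otherwise needs only the textbook theory of uniformly elliptic equations. From the same estimate we recover the completeness of these hypersurfaces and the analytic foliation of the invisible domain.
\end{abstract}

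\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Historical background}
The asymptotic Plateau problem in Anti-de Sitter space $\hyp^{n,1}$ asks for a spacelike hypersurface of constant mean curvature (CMC) $H$ with a given boundary $\Lambda$ at infinity. It was solved in the presence of a cocompact group action in \cite{bbz,abbz}. Without symmetry, Bonsante and Schlenker \cite{bonsch} constructed maximal hypersurfaces for acausal $\Lambda$, and Tamburelli \cite{tamb} treated all $H$ for quasi-symmetric curves when $n=2$. Seppi, Smith and Toulisse \cite{sst} classified complete maximal submanifolds in any codimension, by a continuity method on non-compact submanifolds.

The general result for hypersurfaces is due to Trebeschi \cite{tre}. His existence proof starts from Bartnik's solution of the Dirichlet problem. It passes to the limit using Bartnik's interior gradient estimate \cite{bartnik}, Ecker's curvature estimates \cite{ecker}, and barriers built from the convex hull of $\Lambda$ and the cosmological time. The case $H=0$ is then deduced from the case $H\ne0$. The proof given here uses none of these tools, and treats all $H$ at once.

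\subsection*{Main results}
We work in the universal cover $\hypu^{n,1}$, whose boundary is $\sph^{n-1}\times\R$. An \emph{admissible boundary} is the graph of a $1$-Lipschitz function $f\colon\sph^{n-1}\to\R$ with $\osc f:=\max f-\min f<\pi$. It may contain lightlike segments. Our main purpose is a new proof of the following statement, which is \cite[Theorem~A]{tre}.

\begin{thmx}\label{teo:A}
Given an admissible boundary $\Lambda$ and $H\in\R$, there is exactly one properly embedded spacelike hypersurface $\Sigma_H$ with constant mean curvature $H$ and asymptotic boundary $\Lambda$.
\end{thmx}

We also reprove the other two theorems of that paper.

\begin{thmx}\label{teo:B}
The metric induced on a properly embedded spacelike CMC hypersurface is complete.
\end{thmx}

The \emph{invisible domain} $\Omega(\Lambda)$ consists of the points which no causal curve joins to $\Lambda$.

\begin{thmx}\label{teo:C}
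The hypersurfaces $\Sigma_H$, $H\in\R$, are the leaves of a real-analytic foliation of $\Omega(\Lambda)$.
\end{thmx}

\subsection*{Main ingredients}
The space $\hypu^{n,1}$ is conformal to the product of a hemisphere $\{z>0\}\subset\sph^n$ with a time axis. Spacelike graphs are given by functions with $|Du|<1$, and the CMC equation involves only the derivatives of $u$. Uniqueness therefore follows from Hopf's maximum principle. The difficulty is to keep $|Du|$ away from $1$.
\medskip

\noindent\textit{The estimate.} In the quadric model, let $x$ be the position vector, $N$ the unit normal and $p$ a suitable fixed point. We bound
\[
s=\frac{\pr{N,p}}{\pr{x,p}}
\]
on solutions defined over a cap $\{z\ge\delta\}$. At a large interior maximum, $s$ is a principal curvature, and this forces $\Delta s>0$. At a boundary maximum, the mean curvature is at least $ns$, up to an error carrying a factor $\delta$. The regularity of the boundary data only decides how small $\delta$ has to be, and does not enter the resulting bound. No barrier or cut-off function is needed.
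\medskip

\noindent\textit{Existence.} Admissibility leaves room for two choices of $p$. Subtracting the two functions $s$ gives
\[
\sqrt{1-|Du|^2}\ge c\,z,
\]
with an explicit $c>0$ depending only on $n$, $H$ and $\osc f$. This one inequality both solves the Dirichlet problem on caps and allows us to pass to the limit.
\medskip

\noindent\textit{Completeness and foliation.} When $p$ lies on the hypersurface, the bound on $s$ says that the proper function $\log(-\pr{x,p})$ has bounded gradient, which is Theorem~\ref{teo:B}. Exchanging $x$ and $p$ gives bounded geometry. For Theorem~\ref{teo:C} we then keep the strategy of \cite{tre}, which goes back to \cite{bss}, and invert the Jacobi operator.
\medskip

\noindent\textit{Related arguments.} Several of these ideas have precedents. Extracting a large principal curvature from a critical point equation is the mechanism of the classical spacelike gradient estimates \cite{cy,bartnikH}, and completeness is deduced from a gradient bound for a proper function in \cite{cy}. Bounding $s$ amounts to bounding $|\nabla\log(-\pr{x,p})|$. Labourie and Toulisse \cite{lt} proved sharp bounds of this kind on maximal surfaces already known to be complete, whereas here the bound is an a priori estimate used to construct the hypersurface. Truncating at height $\delta$ and controlling the asymptotic angle is the approach of \cite{gs,sx} in hyperbolic and de Sitter space, where the angle is controlled by barriers. Using the equation itself at a boundary maximum is in the spirit of \cite{pp}. The material of Sections~\ref{sec:ads}--\ref{sec:uni} is standard: see \cite{bonsch,bonsep} for graphs, and \cite{bay} for the curvature formulas and the comparison principle in this model.

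\subsection*{Organization of the paper}
Sections~\ref{sec:ads} and~\ref{sec:graphs} set up the equation and list the results from elliptic theory that we quote. Theorem~\ref{teo:A} is proved in Sections~\ref{sec:uni}--\ref{sec:ex}, the central step being Proposition~\ref{pro:key}. Theorems~\ref{teo:B} and~\ref{teo:C} are proved in Sections~\ref{sec:compl} and~\ref{sec:fol}.

\section{Anti-de Sitter space}\label{sec:ads}

\subsection{The two models}
Let $\R^{n,2}$ be $\R^{n+2}$ with the standard bilinear form $\pr{\cdot,\cdot}$ whose last two directions are negative, and let $\hyp^{n,1}=\{\pr{x,x}=-1\}$. Write points of $\sph^n$ as $\xi=(\xi',z)\in\R^n\times\R$. We denote by $\sph^n_+=\{z>0\}$ the open hemisphere, by $o$ its pole and by $\sph^{n-1}$ the equator. For $0\le\delta<1$, let $\dis_\delta=\{z\ge\delta\}$. The spherical distance, gradient and Hessian are $d$, $D$ and $D^2$.

The universal cover of $\hyp^{n,1}$, its metric and the covering map are
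\[
\hypu^{n,1}=\sph^n_+\times\R,\qquad g=\frac{g_{\sph^n}-dt^2}{z^2},\qquad \psi(\xi,t)=\frac{(\xi',\cos t,\sin t)}{z}.
\]
The future is the direction of $\pd_t$. We omit $\psi$ from the notation when points and vectors are regarded as elements of $\R^{n,2}$. By an \emph{isometry} we mean a lift of a time-orientation preserving element of $\mathrm{O}(n,2)$. Isometries act transitively on future unit timelike tangent vectors. Throughout, $p:=(o,0)$, so that $\psi(p)=(0,1,0)$.

\subsection{Spacelike hypersurfaces}
Hypersurfaces are connected and at least $C^2$. A spacelike hypersurface has induced metric $\pff$, with connection $\nabla$ and Laplacian $\Delta$, future unit normal $N$, shape operator $B=dN$, second fundamental form $\sff=\pff(B\cdot,\cdot)$ and mean curvature $H=\tr B$. Its position vector in $\R^{n,2}$ satisfies $\nabla^2x=\pff\,x+\sff\,N$. If $H$ is constant, then $\operatorname{div}B=\nabla H=0$ by the Codazzi equation, and so
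\begin{equation}\label{eq:lap}
\Delta x=nx+HN,\qquad \Delta N=Hx+|B|^2N.
\end{equation}

\section{Graphs in Anti-de Sitter space}\label{sec:graphs}

\subsection{Entire graphs}
The graph $\{t=u(\xi)\}$ is spacelike exactly when $|Du|<1$, and we then call $u$ \emph{spacelike}. It is \emph{entire} if $u$ is defined on all of $\sph^n_+$. Entire graphs are properly embedded, and the converse holds.

\begin{lem}\label{lem:graph}
A spacelike hypersurface $\Sigma$ of $\hypu^{n,1}$ which is properly embedded, or immersed and complete, is an entire graph.
\end{lem}
\begin{proof}
The projection of $\Sigma$ to $(\sph^n_+,z^{-2}g_{\sph^n})$ is a local diffeomorphism which does not decrease lengths. If $\Sigma$ is complete, it is thus a covering, hence a diffeomorphism.

If $\Sigma$ is properly embedded, it separates the simply connected manifold $\hypu^{n,1}$ into two components, and $N$ always points into the same one. A vertical line can cross $\Sigma$ in one direction only, so it meets $\Sigma$ at most once. Hence $\Sigma=\gr u$ over an open set $U$, with $|Du|<1$. Along a geodesic of $\sph^n_+$ leaving $U$, the function $u$ would have a limit at the first exit point. This is impossible since $\Sigma$ is closed, so $U=\sph^n_+$.
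\end{proof}

An entire spacelike function extends to a $1$-Lipschitz function on $\dis_0$. The graph of its restriction to the equator is the \emph{asymptotic boundary}. If $\xi\ne\zeta$ are joined by a minimizing arc that meets $\sph^n_+$, then
\begin{equation}\label{eq:strict}
|u(\xi)-u(\zeta)|<d(\xi,\zeta).
\end{equation}
This applies to antipodal points of the equator, so the asymptotic boundary is admissible. Admissibility will be used through the next lemma.

\begin{lem}\label{lem:osc}
If $u$ is $1$-Lipschitz on $\dis_\delta$ and has oscillation at most $\omega$ on $\pd\dis_\delta$, then $\osc u\le(\pi+\omega)/2$.
\end{lem}
\begin{proof}
Two interior points $\xi,\zeta$ lie on a great circle arc in $\dis_\delta$ of length at most $\pi$, with endpoints on $\pd\dis_\delta$. Passing through the endpoints gives $|u(\xi)-u(\zeta)|\le\omega+\pi-d(\xi,\zeta)$. Add this to $|u(\xi)-u(\zeta)|\le d(\xi,\zeta)$.
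\end{proof}

\begin{oss}
It follows that $\psi$ properly embeds every entire spacelike graph. Conversely, a properly embedded hypersurface of the quadric has properly embedded lifts. The theorems therefore carry over to $\hyp^{n,1}$.
\end{oss}

\begin{lem}\label{lem:smooth}
A $1$-Lipschitz function $f$ on a subset of $\sph^n$ is the uniform limit there of functions $\phi_k\in C^\infty(\sph^n)$ with $|D\phi_k|<1$.
\end{lem}
\begin{proof}
Extend $f$ to $\sph^n$ as $\inf_\zeta\,(f(\zeta)+d(\cdot,\zeta))$. Average its rotations against smooth probability densities on $\mathrm{SO}(n+1)$ concentrating at the identity, and multiply by $1-1/k$.
\end{proof}

\subsection{The mean curvature operator}
For a spacelike function $u$, set $W=\sqrt{1-|Du|^2}$. In the product metric, its graph has unit normal $(Du+\pd_t)/W$ and second fundamental form $D^2u/W$. The conformal change to $g$ gives
\begin{equation}\label{eq:forms}
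N=\frac{z}{W}(Du+\pd_t),\qquad \pff=\frac{g_{\sph^n}-du^2}{z^2},\qquad \sff=\frac{D^2u}{zW}-\frac{Dz\cdot Du}{W}\,\pff.
\end{equation}
The mean curvature is therefore
\begin{equation}\label{eq:H}
\h(u)=\frac{z}{W}\left(\tr D^2u+\frac{D^2u(Du,Du)}{W^2}\right)-n\,\frac{Dz\cdot Du}{W}.
\end{equation}
This quasilinear operator is elliptic where $z>0$. It is odd in $u$, and does not change when a constant is added to $u$. An \emph{$H$-solution} is a spacelike function with $\h(u)=H$. On a cap $\dis_\delta$, $\delta>0$, we require it to be smooth and spacelike up to the boundary.

\subsection{Elliptic theory}
Besides the inverse and implicit function theorems in Banach spaces, we quote only the following classical results. Fix $\alpha\in(0,1)$.
\begin{itemize}
\item[(E1)] Let $L=a^{ij}\pd_{ij}+b^i\pd_i+c$ be uniformly elliptic on a smooth compact domain, with bounded coefficients and $c\le0$. Then the strong maximum principle holds. If the coefficients are $C^{0,\alpha}$, the Dirichlet problem is uniquely solvable in $C^{2,\alpha}$, with interior and global Schauder estimates. Smoother data give the corresponding higher regularity and estimates \cite[Theorem~3.5 and Chapter~6]{gt}.
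\item[(E2)] Let $u$ be a bounded solution of an equation $a^{ij}(\xi,Du)\pd_{ij}u+b(\xi,Du)=0$ with smooth coefficients, such that $(\xi,Du)$ stays in a fixed compact set on which the equation is elliptic. Then $Du$ satisfies an a priori H\"older estimate in the interior. The estimate holds up to the boundary of a smooth domain if the boundary values are bounded in $C^2$ \cite[Theorems~13.6 and~13.7]{gt}.
\item[(E3)] A $C^{2,\alpha}$ solution of a real-analytic second order system, whose linearization at the solution is elliptic, is real-analytic \cite{morrey}. This is needed only for Theorem~\ref{teo:C}.
\end{itemize}
By (E1), $H$-solutions are smooth. By (E1) and (E2), local bounds on $|u|$, $|H|$ and $1/W$ give local bounds on all derivatives of $u$ in $\sph^n_+$. On a fixed cap $\dis_\delta$, $\delta>0$, these bounds hold up to the boundary if the boundary values are bounded in $C^\infty$.

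\section{Maximum principle and uniqueness}\label{sec:uni}

\begin{lem}\label{lem:comp}
Let $u_1,u_2$ be entire spacelike functions with $\h(u_1)\ge\h(u_2)$ on $\sph^n_+$ and $u_1\le u_2$ on $\sph^{n-1}$. Then either $u_1<u_2$ on $\sph^n_+$, or $u_1\equiv u_2$.
\end{lem}
\begin{proof}
Integrating the linearization of \eqref{eq:H} along the segment from $u_2$ to $u_1$ gives $L(u_1-u_2)\ge0$, where $L$ is elliptic on $\sph^n_+$, has continuous coefficients, and has no term of order zero. If $u_1-u_2\ge0$ somewhere in $\sph^n_+$, its maximum over the compact set $\dis_0$ is attained in $\sph^n_+$. By the strong maximum principle $u_1-u_2$ is then constant, and the constant must be $0$.
\end{proof}

\begin{thmA}[Uniqueness]
A properly embedded spacelike CMC hypersurface is determined by its mean curvature and its asymptotic boundary.
\end{thmA}
\begin{proof}
Two such hypersurfaces are entire graphs by Lemma~\ref{lem:graph}. Apply Lemma~\ref{lem:comp} in both directions.
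\end{proof}

\section{Estimates}\label{sec:est}

\subsection{The auxiliary function}
On the graph of an $H$-solution with $|u|<\pi/2$, define
\begin{equation}\label{eq:s}
\rho:=-\pr{x,p}=\frac{\cos u}{z},\qquad s=s_u:=\frac{\pr{N,p}}{\pr{x,p}}=-\frac{Dz\cdot Du+z\tan u}{W}.
\end{equation}
The last equality holds because $s$ is the derivative of $\log(\cos t/z)$ in the direction $N$. Set
\[
X:=\nabla\log\rho,\qquad Q:=\sff-s\,\pff.
\]

\begin{lem}\label{lem:id}
The following identities hold:
\begin{align}
|X|^2&=1+s^2-\rho^{-2},\label{eq:X}\\
\nabla s&=BX-sX,\quad\text{that is,}\quad ds=Q(X,\cdot),\label{eq:ds}\\
\Delta s+2\pr{X,\nabla s}&=s|B|^2-H(s^2-1)-ns.\label{eq:Ds}
\end{align}
\end{lem}
\begin{proof}
Let $w=-\pr{N,p}=s\rho$. The orthogonal decomposition of $p$ is $p=-\nabla\rho+\rho x+wN$, so $\pr{p,p}=-1$ is \eqref{eq:X}. Next, $\nabla w=B\nabla\rho$ gives \eqref{eq:ds}. Finally, \eqref{eq:lap} gives $\Delta\rho=n\rho+Hw$ and $\Delta w=H\rho+|B|^2w$. Substituting these in $\Delta w=\rho\Delta s+2\pr{\nabla\rho,\nabla s}+s\Delta\rho$ yields \eqref{eq:Ds}.
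\end{proof}

\subsection{The main estimate}
From now on, $K:=2|H|+n$.

\begin{de}
Let $a\in(0,1)$. A function $\phi\in C^\infty(\sph^n)$ is \emph{$a$-regular} if $|D\phi|\le1-a$ and $|D^2\phi|\le1/a$.
\end{de}

\begin{pro}\label{pro:key}
There is $\delta(a)\in(0,1/2]$, depending only on $a$ and $n$, with the following property. Let $0<\delta\le\delta(a)$, and let $u$ be an $H$-solution on $\dis_\delta$ which agrees on $\pd\dis_\delta$ with an $a$-regular function $\phi$. If $|u|\le\pi/2-a$, then
\[
|s|\le\max\left\{K,\ \max_{\dis_\delta}\rho^{-1}\right\}.
\]
\end{pro}
\begin{proof}
Replacing $u$ by $-u$ changes the signs of $s$ and $H$ and preserves $\rho$, so it is enough to bound $s$ from above. Suppose that, at a maximum point of $s$, we have $s>K$ and $s>\rho^{-1}$. All computations take place at this point.

\step{1}{Interior maximum}
By \eqref{eq:X}, $X\ne0$. Since $\nabla s=0$, \eqref{eq:ds} shows that $s$ is an eigenvalue of $B$, so $|B|^2\ge s^2$. As $s>1$ and $s-|H|>n$, \eqref{eq:Ds} gives the contradiction
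\[
0\ge\Delta s\ge s^2(s-|H|)-ns>0.
\]
The point therefore lies on the boundary $\Gamma$ of the graph. Let $\eta$ be the outward unit conormal of $\Gamma$. Below, the constants implicit in $O(\cdot)$ depend only on $a$ and $n$. Note that $\tan u=O(1)$.

\step{2}{$X$ is almost normal to $\Gamma$}
By \eqref{eq:forms}, any function $F$ of $\xi$ satisfies
\[
|\nabla F|^2=z^2\left(|DF|^2+\frac{(DF\cdot Du)^2}{W^2}\right).
\]
Taking $F=u$ gives $|\nabla u|=\delta|Du|/W\le\delta/W$. Now take $F=\log z$, and write $-\nabla\log z=m\eta$ with $m>0$. The vector $Dz$ is normal to $\pd\dis_\delta$, with $|Dz|^2=1-\delta^2$, and $Du$ has the same tangential part $D^\top\phi$ as $D\phi$. Hence
\[
m^2=(1-\delta^2)\,\frac{1-|D^\top\phi|^2}{W^2}\ge\frac{3a}{4W^2},
\]
that is, $1/W=O(m)$. It follows that
\[
X=-\nabla\log z-\tan u\,\nabla u=m\big(\eta+O(\delta)\big).
\]
For $\delta(a)$ small, the angle between $X$ and $\eta$ is thus at most $\pi/4$, and $m\le2|X|$. By \eqref{eq:X}, we conclude that $1/W=O(1+s)$.

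\step{3}{$Q$ is small along $\Gamma$}
By \eqref{eq:forms} and \eqref{eq:s},
\[
Q=\frac{z}{W}\left(\frac{D^2u}{z^2}+\tan u\;\pff\right).
\]
The function $u-\phi$ vanishes on $\pd\dis_\delta$. Its Hessian in tangential directions is therefore, up to sign, its normal derivative times the second fundamental form of $\pd\dis_\delta$ in $\sph^n$. These factors are bounded by $2$ and by $\delta/\sqrt{1-\delta^2}\le1$. So, for $e$ tangent to the boundary, $D^2u(e,e)=O(1)\,g_{\sph^n}(e,e)$. Moreover $z^2\,\pff(e,e)\ge a\,g_{\sph^n}(e,e)$, because $du(e)=d\phi(e)$. With Step~2, this gives a constant $C=C(a,n)$ such that
\begin{equation}\label{eq:Q}
|Q(e,e)|\le C\delta(1+s)\,\pff(e,e)\qquad\text{for all }e\in T\Gamma.
\end{equation}

\step{4}{Boundary maximum}
Since $s$ is maximal and $X$ points outwards, \eqref{eq:ds} gives
\[
Q(X,X)\ge0,\qquad Q(X,e)=0\quad\text{for all }e\in T\Gamma.
\]
By the angle bound of Step~2, we can write $\eta=\mu X+e$ with $e\in T\Gamma$ and $\pff(e,e)\le1$. Then
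\[
Q(\eta,\eta)=\mu^2Q(X,X)+Q(e,e)\ge-C\delta(1+s).
\]
Adding \eqref{eq:Q} over an orthonormal basis of $T\Gamma$, we obtain
\[
H-ns=\tr Q\ge-nC\delta(1+s).
\]
Choose $\delta(a)$ so that also $nC\delta(a)\le1/2$. Then $s\le ns\le|H|+(1+s)/2$, whence $s\le2|H|+1\le K$. This is a contradiction.
\end{proof}

\subsection{The gradient estimate}

\begin{cor}\label{cor:grad}
Let $0<a\le\varepsilon\le\pi/8$ and $0<\delta\le\delta(a)$. Let $u$ be an $H$-solution on $\dis_\delta$ which agrees on $\pd\dis_\delta$ with an $a$-regular function, and has oscillation at most $\pi-8\varepsilon$ there. Then
\begin{equation}\label{eq:grad}
W\ge\frac{\varepsilon}{\max\{K,1/\sin\varepsilon\}}\,z.
\end{equation}
\end{cor}
\begin{proof}
By Lemma~\ref{lem:osc}, $\osc u\le\pi-4\varepsilon$. After adding a constant, $|u|\le\pi/2-2\varepsilon$. Proposition~\ref{pro:key} then applies to both $u-\varepsilon$ and $u+\varepsilon$, and for both $\rho\ge\sin\varepsilon$. By \eqref{eq:s},
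\[
2\varepsilon\,\frac{z}{W}\le\big(\tan(u+\varepsilon)-\tan(u-\varepsilon)\big)\frac{z}{W}=s_{u-\varepsilon}-s_{u+\varepsilon}\le2\max\{K,1/\sin\varepsilon\}.\qedhere
\]
\end{proof}

\section{Existence}\label{sec:ex}

\begin{thmA}[Existence]
If $f\colon\sph^{n-1}\to\R$ is $1$-Lipschitz with $\osc f<\pi$, then for every $H\in\R$ there is an entire $H$-solution equal to $f$ on the equator.
\end{thmA}
\begin{proof}
Fix $\varepsilon>0$ with $\osc f<\pi-8\varepsilon$, and approximate $f$ by functions $\phi_k$ as in Lemma~\ref{lem:smooth}. Choose $a_k\in(0,\varepsilon]$ tending to $0$ such that $\phi_k$ is $a_k$-regular, and then $\delta_k\in(0,\delta(a_k)]$ tending to $0$. Since the $\phi_k$ are $1$-Lipschitz, the oscillation of $\phi_k$ on $\pd\dis_{\delta_k}$ tends to $\osc f$. We may assume that it is always at most $\pi-8\varepsilon$.

\step{1}{Solutions on caps}
Fix $k$. Let $I$ be the set of $\lambda\in[0,1]$ for which there is a $\lambda H$-solution on $\dis_{\delta_k}$ with boundary values $\lambda\phi_k$. The zero function shows that $0\in I$. The linearization of $\h$ at a solution is uniformly elliptic and has no term of order zero, so $I$ is open by (E1) and the implicit function theorem in $C^{2,\alpha}(\dis_{\delta_k})$.

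Each $\lambda\phi_k$ is $a_k$-regular, so Corollary~\ref{cor:grad} bounds $1/W$ on $\dis_{\delta_k}$ independently of $\lambda\in I$. The solutions are also uniformly bounded, being $1$-Lipschitz. By (E1) and (E2) they are bounded in $C^\infty(\dis_{\delta_k})$, and their limits are spacelike. Thus $I$ is closed, and $1\in I$. Call $u_k$ the resulting $H$-solution.

\step{2}{The limit}
Extend $u_k$ by $\phi_k$ to a $1$-Lipschitz function on $\dis_0$. A subsequence converges uniformly to a function $u$ equal to $f$ on the equator. The bound \eqref{eq:grad} holds for $u_k$ on $\dis_{\delta_k}$, with a constant independent of $k$. By (E1) and (E2) the convergence is smooth on compact subsets of $\sph^n_+$. Hence $u$ satisfies \eqref{eq:grad}, so it is spacelike, and $\h(u)=H$.
\end{proof}

Theorem~\ref{teo:A} is now proved. By uniqueness, the estimates hold for all entire solutions.

\begin{cor}\label{cor:entire}
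Let $u$ be an entire $H$-solution with boundary values $f$.
\begin{enumerate}
\item If $\varepsilon>0$ and $\osc f<\pi-8\varepsilon$, then \eqref{eq:grad} holds on $\sph^n_+$.
\item If $\max_{\dis_0}|u|<\pi/2$, then $|s|\le\max\{K,\sup\rho^{-1}\}$.
\end{enumerate}
\end{cor}
\begin{proof}
The function $u$ coincides with the limit constructed above, which gives the first item. In the second case, $|u_k|\le\pi/2-a_k$ for large $k$, and $z/\cos u_k\to z/\cos u$ uniformly. Apply Proposition~\ref{pro:key} to $u_k$ and let $k\to\infty$.
\end{proof}

\section{Completeness}\label{sec:compl}

We prove Theorem~\ref{teo:B} together with a two-point inequality.

\begin{thmB}[Completeness]
A properly embedded spacelike hypersurface $\Sigma$ of constant mean curvature $H$ is complete. Moreover, for all $x,y\in\Sigma$,
\begin{equation}\label{eq:two}
\pr{x,y}\le-1,\qquad|\pr{N(x),y}|\le K\,|\pr{x,y}|.
\end{equation}
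\end{thmB}
\begin{proof}
Move $y$ to $p$ by an isometry. Then $\Sigma=\gr u$ with $u(o)=0$, by Lemma~\ref{lem:graph}. By \eqref{eq:strict}, $\max_{\dis_0}|u|<\pi/2$ and $\cos u\ge\cos d(o,\cdot)=z$. Hence $\rho=\cos u/z$ is a proper function on $\Sigma$, and $\rho\ge1$. Corollary~\ref{cor:entire} gives $|s|\le K$, which proves \eqref{eq:two}. By \eqref{eq:X}, the proper function $\log\rho$ has gradient at most $\sqrt{1+K^2}$. So closed bounded subsets of $\Sigma$ are compact.
\end{proof}

Given $x\in\Sigma$, an isometry takes $(x,N(x))$ to $(p,\pd_t)$. Then $\Sigma=\gr u$ with $u(o)=0$ and $Du(o)=0$. We say that this graph is \emph{centred} at $x$.

\begin{cor}\label{cor:bg}
For a centred graph, $1/W$, $u$ and each derivative of $u$ are bounded on each cap $\dis_\delta$, $\delta>0$, by constants which depend on $\Sigma$ and $x$ only through $K$. In particular, $\Sigma$ has bounded geometry, and $B$ is bounded together with each of its covariant derivatives.
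\end{cor}
\begin{proof}
Here $x=(0,1,0)$ and $N(x)=(0,0,1)$ in $\R^{n,2}$. Letting $y$ vary in \eqref{eq:two} gives $|u|\le\arctan K$. So \eqref{eq:grad} holds with $\varepsilon$ depending only on $K$, and (E1) and (E2) apply.
\end{proof}

\section{Foliation}\label{sec:fol}

Fix an admissible boundary $\Lambda=\gr f$, and write $\Sigma_H=\gr u_H$. We prove Theorem~\ref{teo:C} in the following form.

\begin{thmC}
There is a real-analytic submersion $\tau\colon\Omega(\Lambda)\to\R$ such that $\tau^{-1}(H)=\Sigma_H$ for every $H\in\R$.
\end{thmC}

\subsection{Continuous foliation}
Causal curves are those of the product metric. Hence $\Omega(\Lambda)=\{u^-(\xi)<t<u^+(\xi)\}$, where
\[
u^-=\max_{\zeta\in\sph^{n-1}}\big(f(\zeta)-d(\cdot,\zeta)\big),\qquad u^+=\min_{\zeta\in\sph^{n-1}}\big(f(\zeta)+d(\cdot,\zeta)\big).
\]
Both functions are $1$-Lipschitz extensions of $f$.

\begin{lem}\label{lem:top}
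For each $\xi\in\sph^n_+$, the map $H\mapsto u_H(\xi)$ is a decreasing homeomorphism from $\R$ onto $(u^-(\xi),u^+(\xi))$.
\end{lem}
\begin{proof}
The map takes values in this interval by \eqref{eq:strict}, and is strictly decreasing by Lemma~\ref{lem:comp}. If $H_k\to H$, then by Corollary~\ref{cor:entire} every subsequential limit of $u_{H_k}$ is an $H$-solution with boundary values $f$, hence equals $u_H$. This gives continuity.

Given $\varepsilon>0$, Lemma~\ref{lem:smooth} provides $\phi\in C^\infty(\sph^n)$ with $|D\phi|<1$ and $u^-\le\phi\le u^-+\varepsilon$ on $\dis_0$. By \eqref{eq:H}, $\h(\phi)$ is bounded. For $H\ge\sup\h(\phi)$, Lemma~\ref{lem:comp} gives $u_H\le\phi$. Thus $u_H\to u^-$ as $H\to+\infty$. In the same way, $u_H\to u^+$ as $H\to-\infty$.
\end{proof}

So $\tau$ is well defined. It remains to study it near a fixed leaf $\Sigma=\Sigma_H$, which we may assume to be a centred graph.

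\subsection{The Jacobi operator}
Let $C^{j,\alpha}(\Sigma)$ be the space of functions with finite global H\"older norm. By Corollary~\ref{cor:bg}, these norms may be computed in the charts given by centred graphs, and the interior Schauder estimates hold in these charts with uniform constants. The linearized mean curvature of normal graphs over $\Sigma$ is the Jacobi operator $J=\Delta-n-|B|^2$.

\begin{lem}\label{lem:J}
The operator $J\colon C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma)$ is an isomorphism, and $J^{-1}(1)$ is negative everywhere.
\end{lem}
\begin{proof}
As shown in Section~\ref{sec:compl}, $\log\rho$ is proper and non-negative, and $|s|\le K$. By \eqref{eq:lap}, $\Delta\log\rho=n+Hs-|X|^2\le C:=n+|H|K$. Let $v$ be bounded, with $Jv\ge-b$ for a constant $b\ge0$. At a maximum point of $v-\varepsilon\log\rho$ we have $\Delta v\le\varepsilon C$, hence $v\le(b+\varepsilon C)/n$. Letting $\varepsilon\to0$ gives $\sup v\le b/n$. In particular, $J$ is injective.

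Given $\varphi\in C^{0,\alpha}(\Sigma)$, solve $Jv=\varphi$ with zero boundary values on an exhaustion by smooth compact domains. By the maximum principle, the solutions are bounded by $\sup|\varphi|/n$. By the Schauder estimates, a subsequence converges locally to a solution in $C^{2,\alpha}(\Sigma)$. Hence $J$ is an isomorphism.

Finally, $v=J^{-1}(1)$ satisfies $v\le0$, by the case $b=0$ above. A zero of $v$ would be a maximum point, where $1=Jv=\Delta v\le0$.
\end{proof}

\subsection{Analytic foliation}
\begin{proof}[Proof of Theorem~\ref{teo:C}]
For $v\in C^{2,\alpha}(\Sigma)$, let $F_v(x)=\exp_x(v(x)N(x))$. In $\R^{n,2}$ this is $\cos v\,x+\sin v\,N$, and the induced metric is
\[
\pff(A\cdot,A\cdot)-dv^2,\qquad A=\cos v\,\mathrm{Id}+\sin v\,B.
\]
Since $B$ is bounded, this metric is at least $\pff/2$ for small $v$. So $F_v$ is a complete spacelike immersion, and its image is an entire graph by Lemma~\ref{lem:graph}. Let $\M(v)$ be its mean curvature, as a function on $\Sigma$.

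\step{1}{Inverting $\M$}
In the chart given by a centred graph $u$ over $\dis_{1/2}$, $\M(v)$ is a universal expression in $\xi$, the $3$-jet of $u$ and the $2$-jet of $v$. It is analytic wherever $u$ is spacelike and the jet of $v$ is close to zero. By Corollary~\ref{cor:bg}, the $3$-jet of $u$ is uniformly Lipschitz and stays in a fixed compact set of spacelike jets. By Cauchy's estimates, the coefficients of the expansion of $\M(v)$ in the $2$-jet of $v$ therefore grow at most geometrically in $C^{0,\alpha}$, uniformly over the charts. As $C^{0,\alpha}$ is a Banach algebra, $\M$ extends near $0$ to a holomorphic map between the complexifications of $C^{2,\alpha}(\Sigma)$ and $C^{0,\alpha}(\Sigma)$.

We have $\M(0)=H$ and $d_0\M=J$. By Lemma~\ref{lem:J} and the inverse function theorem, there is a holomorphic curve $h\mapsto v_h$, defined for complex $h$ near $H$ and real for real $h$, such that
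\begin{equation}\label{eq:vh}
v_H=0,\qquad \M(v_h)=h,\qquad \pd_hv_h\big|_{h=H}=J^{-1}(1)<0.
\end{equation}

\step{2}{Identifying the leaves}
Let $h$ be real and so close to $H$ that $|v_h|<\arctan(1/K)$. Write the image of $F_{v_h}$ as $\gr\tilde u$. By \eqref{eq:two}, $\pr{F_{v_h}(x),y}<0$ for all $x,y\in\Sigma$. When $F_{v_h}(x)$ and $y$ lie over the same point of $\sph^n_+$, this reads
\[
\cos(\tilde u-u_H)>1-z^2.
\]
The vertical line over $o$ is a normal geodesic of $\Sigma$, so $|\tilde u-u_H|<\pi/2$ at $o$. By the last display and connectedness, this holds everywhere, and $\tilde u-u_H\to0$ as $z\to0$. By uniqueness, the image of $F_{v_h}$ is $\Sigma_h$.

\step{3}{Joint analyticity}
We use the standard device of treating $h=h_1+ih_2$ as two further variables. The function $V(x,h)=v_h(x)$ is locally $C^{2,\alpha}$ and is harmonic in $(h_1,h_2)$. It therefore solves
\[
\M(V)+\pd_{h_1}^2V+\pd_{h_2}^2V=h.
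\]
Since $\Sigma$ is analytic by (E3), this is an analytic system for the real and imaginary parts of $V$. At $h=H$, the principal part of its linearization is $\Delta+\pd_{h_1}^2+\pd_{h_2}^2$ on each component. By (E3), $V$ is analytic near $\Sigma\times\{H\}$.

Thus, for real $h$, the map $\Psi(x,h)=F_{v_h}(x)$ is analytic near $\Sigma\times\{H\}$. By \eqref{eq:vh} it is a local diffeomorphism at each point $(x,H)$, and $\tau(\Psi(x,h))=h$ by Step~2. Hence $\tau$ is an analytic submersion near $\Sigma_H$, for every $H$.
\end{proof}

\end{document}
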